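# A tight FPT (3+ε)-approximation for capacitated sum of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(3+\varepsilon)$-approximation for Capacitated Sum of Radii with non-uniform hard capacities, in time fixed-parameter tractable in the number $k$ of clusters. Bandyapadhyay, Lochet and Saurabh obtained the ratio $15+\varepsilon$, and the best ratio known so far was $5+\varepsilon$. The ratio $3$ is optimal unless FPT = W[1]. Our algorithm also handles separate sets of clients and facilities, any number of outliers, and any monotone symmetric norm of the radii.

## 1. Introduction

### The problem

We are given a set $\mathcal C$ of clients and a set $\mathcal F$ of facilities in a metric space with distance $d$, capacities $u:\mathcal F\to\mathbb Z_{\ge0}$, and integers $k\ge1$ and $z\ge0$. Put $n=|\mathcal C|+|\mathcal F|$ and
$$B(x,r)=\{c\in\mathcal C: d(x,c)\le r\}.$$
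A *solution* consists of at most $k$ distinct facilities $f_i$, radii $\rho_i\ge 0$, and pairwise disjoint clusters $K_i\subseteq B(f_i,\rho_i)$ with $|K_i|\le u(f_i)$. At most $z$ clients, the *outliers*, may be left outside the clusters.

The cost of a solution is $\|\rho\|$, where $\rho$ is padded with zeros to length $k$. The norm is monotone and symmetric (invariant under permutations of coordinates), and we assume it can be evaluated in polynomial time.

*Capacitated Sum of Radii*, as studied in [1], is the case $\mathcal C=\mathcal F$, $z=0$ and $\|\rho\|=\sum_i\rho_i$. The setting in which $\mathcal C$ and $\mathcal F$ may differ is called the *supplier model*.

### Previous work

The following ratios are known for non-uniform hard capacities in FPT time.

| Reference | Ratio | Scope |
|---|---|---|
| Bandyapadhyay, Lochet, Saurabh [1] | $15+\varepsilon$ | sum of radii |
| Jaiswal, Kumar, Yadav [2] | $4+\sqrt{13}+\varepsilon\approx7.61$ | $\ell_p$ norms |
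| Filtser, Gadekar [3] | $3+2\sqrt2+\varepsilon\approx5.83$ | monotone symmetric norms |
| Preprint of December 2026 [4] | $5+\varepsilon$ | sum of radii, suppliers, outliers |
| **This paper** | $3+\varepsilon$ | monotone symmetric norms, suppliers, outliers |

The ratio $3+\varepsilon$ was known for *uniform* capacities, by randomized algorithms [2, 3, 4]. The preprint [4], which works in the supplier model, also rules out an FPT $(3-\varepsilon)$-approximation unless FPT = W[1], even for uniform capacities.

Dai, Li and Peng [5] give an FPT $(3+\varepsilon)$-approximation for capacitated clustering under norms of the vector of *client distances*. That class of objectives includes $k$-center but not the sum of radii.

### Our result

**Theorem 1.** For every $0<\varepsilon\le1$ there is a deterministic $(3+\varepsilon)$-approximation algorithm for the problem above, with running time $2^{O(k^4)}\varepsilon^{-k}n^{O(1)}$. In particular, this holds for Capacitated Sum of Radii with non-uniform hard capacities.

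The ratio matches the lower bound of [4]. For completeness, Section 5 proves that it is also optimal in the exact setting of [1], where $\mathcal C=\mathcal F$. Our dependence on $k$ is larger than the $2^{O(k^2\log k)}$ of [1].

### Method

We use several known ideas. Guessing the radii, choosing a facility of maximum capacity near a known point of a cluster, and replacing an undiscovered cluster by a dense ball elsewhere all appear in [1] and are developed in [2, 3]. Our branching step is a deterministic form of the sampling of cluster points used in those papers. Colour coding keeps the centers distinct, as in [6].

Three further ideas give the ratio $3$.

1. We verify Hall's condition from the side of the balls: every subfamily of our balls covers at least as many clients as the corresponding optimal clusters contain. A replacement ball may overlap other balls and optimal clusters. We charge the resulting loss to extra clients that the same subfamily covers.
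2. The center of a discovered cluster is chosen last. Its ball must cover a *reservoir* of clients, which supplies such extra clients.
3. A replacement ball of radius $r_j$ and a discovered cluster of smaller radius $r_h$ may need to reach each other's clients. We then give them radii $r_j+2r_h$ and $r_h+2r_j$. The second radius may exceed $3r_h$, but the sum is $3(r_j+r_h)$.

## 2. Reduction to a coloured problem

The core of the paper is the following statement.

**Proposition 2.** Suppose we are given radii $0\le r_1\le\dots\le r_k$ and pairwise disjoint sets $F_1,\dots,F_k\subseteq\mathcal F$. Suppose there exist (unknown) facilities $o_i\in F_i$ and pairwise disjoint nonempty sets $C_i\subseteq B(o_i,r_i)$ with $n_i:=|C_i|\le u(o_i)$.

In deterministic time $2^{O(k^4)}n^{O(1)}$ we can compute a list of tuples $(\pi,f_1,\dots,f_k)$, where $\pi$ is a permutation of $[k]$ and $f_i\in F_i$, such that at least one tuple has both of the following properties:

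- $u(f_i)\ge n_i$ for all $i$;
- there are pairwise disjoint sets $K_i\subseteq B(f_i,\,r_i+2r_{\pi(i)})$ with $|K_i|=n_i$.

The time bound holds whether or not the $o_i$ and $C_i$ exist.

**Proof of Theorem 1 from Proposition 2.** If $z\ge|\mathcal C|$, return the empty solution. Otherwise fix an optimal solution and discard its empty clusters. We try every possible number of remaining clusters, and to simplify notation we call that number $k$. Let the centers be $o_1,\dots,o_k$, with radii $r_1^*\le\dots\le r_k^*$. We may assume that every $r_i^*$ is a client–facility distance.

Try all of the at most $n^2$ values of $r_k^*$. If $r_k^*=0$, put $r=0$. Otherwise let $\eta=\varepsilon r_k^*/(3k)$, and let $r_i$ be $r_i^*$ rounded up to a multiple of $\eta$. There are $O(k/\varepsilon)^k$ possibilities for the vector $r$, and we try them all. For the correct one,
$$\|r\|\le\|r^*\|+k\eta\,\|(1,0,\dots,0)\|\le(1+\varepsilon/3)\|r^*\|.$$

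By [7], in time $2^{O(k)}n^{O(1)}$ one can construct a family of maps $\mathcal F\to[k]$ such that each $k$-subset of $\mathcal F$ is mapped injectively by some member. We try every member composed with every permutation of $[k]$, and let $F_i$ be the preimage of $i$. For some choice, $o_i\in F_i$ for all $i$.

Apply Proposition 2 to every choice. For each tuple produced, use a maximum flow to test whether the centers $f_i$ with radii $\rho_i=r_i+2r_{\pi(i)}$ can serve at least $|\mathcal C|-z$ clients within their capacities. Return the cheapest feasible solution found.

For the correct choices, some tuple is feasible. By the triangle inequality and symmetry of the norm, its cost is
$$\|\rho\|\le\|r\|+2\|(r_{\pi(i)})_i\|=3\|r\|\le(3+\varepsilon)\|r^*\|.\qquad\blacksquare$$

## 3. The algorithm for Proposition 2

Set
$$\delta=\frac1{12k^3},\qquad M=60k^7 .$$

The algorithm explores a search tree. A *node* consists of a set $H\subseteq[k]$ of *anchored* indices and a client $p_h$, the *anchor*, for each $h\in H$. At the root, $H=\emptyset$. At each node define
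$$L=[k]\setminus H,\qquad A_h=B(p_h,2r_h),\qquad A_S=\bigcup_{h\in S}A_h\quad(S\subseteq H),$$
and perform the following three steps.

### Step 1: pieces and bundles

A *signature* assigns to each $h\in H$ a pair $(S_h,t_h)$. Here $S_h\subseteq H$, and $t_h\in\{0,1,2,4,8,\dots\}$ is at most $n$.

For every $j\in L$ and every signature, construct a *greedy sequence* $(g^1,D^1),(g^2,D^2),\dots$ as follows. In round $a$, define for each $f\in F_j$
$$D(f)=B(f,r_j)\setminus(D^1\cup\dots\cup D^{a-1}).$$
Call $f$ *eligible* if $|D(f)\setminus A_{S_h}|\ge t_h$ for all $h\in H$. Let $g^a$ be an eligible facility maximizing $\min\{u(f),|D(f)|\}$, and put $D^a=D(g^a)$. Stop when no facility is eligible, or after $2^kM$ rounds.

Each pair $(g^a,D^a)$ is a *piece of colour $j$*, with *center* $g^a$. We also refer to the set $D^a$ as a piece. The pieces of one sequence are pairwise disjoint.

A *bundle* is the union of $8k$ pieces from one greedy sequence.

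### Step 2: output

Enumerate all combinations of

- a permutation $\pi$ of $[k]$;
- for each $j\in L$, a piece of colour $j$, whose center is taken as $f_j$;
- for each $h\in H$, a set $Q_h$ that is a union of at most $k+1$ bundles (possibly none).

For each $h\in H$, let $f_h$ be a facility of maximum capacity among those $f\in F_h$ that satisfy
$$A_h\cup Q_h\subseteq B(f,\,r_h+2r_{\pi(h)}).\tag{1}$$
If all these facilities exist, output $(\pi,f_1,\dots,f_k)$.

### Step 3: branching

The *test sets* of the node are all sets of the forms
$$D\setminus A_S,\qquad D\cap A_h,\qquad D\cap D',\qquad D\cap B(g',3r_l).$$
Here $D$ is any piece, $S\subseteq H$, $h\in H$, and $(g',D')$ is any piece, with $l$ denoting its colour.

For each nonempty test set $X$ and each $j\in L$, consider those sets $X\cap B(f,r_j)$, $f\in F_j$, that have size at least $|X|/(2k)$. Greedily compute a set of clients that hits all of them. By averaging, some client always hits at least a $1/(2k)$ fraction of the sets not yet hit. Hence $2k\ln n+1$ clients suffice.

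For each client $p$ in this hitting set, create a child node by adding $j$ to $H$ with anchor $p_j=p$.

### Running time

Let $\lambda=2+\log_2n$. A node has at most $(2^k\lambda)^k$ signatures. Each greedy sequence gives at most $2^kM$ pieces and at most $(2^kM)^{8k}=2^{O(k^2)}$ bundles. So the numbers of pieces, bundles, test sets and children of a node are all at most $2^{O(k^2)}\lambda^{O(k)}$.

The tree has depth at most $k$. Each combination in Step 2 consists of a permutation and $O(k^2)$ pieces or bundles. The total time is therefore $2^{O(k^4)}\lambda^{O(k^3)}n^{O(1)}$. Since $\lambda^b\le b!\,e^\lambda$ for every integer $b\ge0$, and $e^\lambda=O(n^2)$, this is $2^{O(k^4)}n^{O(1)}$.

## 4. Correctness

Fix $o_i$ and $C_i$ as in Proposition 2, and put $C_0=\mathcal C\setminus\bigcup_{i\in[k]}C_i$. The objects defined in this section are used only in the analysis.

We repeatedly use the following consequence of the triangle inequality:
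$$B(x,r)\cap B(y,r')\ne\emptyset\quad\Longrightarrow\quad B(y,r')\subseteq B(x,r+2r').\tag{2}$$

### 4.1 A stable node

Call a node *valid* if $p_h\in B(o_h,r_h)$ for all $h\in H$. At a valid node,
$$C_h\subseteq A_h\subseteq B(o_h,3r_h)\qquad(h\in H).\tag{3}$$
For a node, define
$$\Omega=C_0\cup\bigcup_{h\in H}C_h,\qquad V_S=\Omega\setminus\bigcup_{h\in S}C_h\quad(S\subseteq H).$$
Call the node *stable* if $|X\cap\Omega|\ge|X|/2$ for every test set $X$. The same inequality then holds for every disjoint union of test sets.

**Lemma 3.** The search tree contains a valid stable node.

*Proof.* The root is valid. Suppose a valid node is not stable. Then more than half of some test set $X$ lies in $\bigcup_{j\in L}C_j$. Hence $|X\cap B(o_j,r_j)|\ge|X|/(2k)$ for some $j\in L$. The hitting set for $X$ and $j$ contains a client of $B(o_j,r_j)$, so the node has a valid child. Since the tree is finite, a deepest valid node is stable. ∎

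Fix a valid stable node for the rest of Section 4. We show that Step 2 at this node outputs a tuple with the required properties.

### 4.2 Reservoirs

For $h\in H$ and $j\in[k]$, let $\mathcal Z_{h,j}$ consist of the empty set and all bundles contained in $B(o_h,r_h+2r_j)$. For $S\subseteq H$ put
$$w_{h,j}(S)=\sum_{i\in(H\cup\{0\})\setminus S}\ \max_{Z\in\mathcal Z_{h,j}}|Z\cap C_i|.$$
For each $i\in H\cup\{0\}$ choose a set $Z\in\mathcal Z_{h,j}$ maximizing $|Z\cap C_i|$. The *reservoir* $Q_{h,j}$ is the union of the chosen sets. It is a union of at most $k+1$ bundles, and
$$Q_{h,j}\subseteq B(o_h,r_h+2r_j).\tag{4}$$
The set $V_S$ is the disjoint union of the $C_i$ with $i\in(H\cup\{0\})\setminus S$. Therefore
$$|Z\cap V_S|\le w_{h,j}(S)\le|Q_{h,j}\cap V_S|\qquad\text{for all }Z\in\mathcal Z_{h,j}.\tag{5}$$
Since the radii are sorted, $w_{h,j}(S)$ is nondecreasing in $j$.

Say that $h\in H$ is *good for* $j\in L$ if
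$$w_{h,j}(S)\ge2k\,|C_j\setminus A_S|\qquad\text{for every }S\subseteq H.\tag{6}$$
The next lemma shows that one signature is enough to exclude every index that is not good for $j$.

**Lemma 4.** For each $j\in L$, at least one of the following holds.

**(A)** Some piece of colour $j$ has a center $g$ with $u(g)\ge n_j$ and $C_j\subseteq B(g,3r_j)$.

**(B)** There are $M$ pairwise disjoint pieces of colour $j$ and a set $N_j\subseteq H$ such that each of these pieces $(g,D)$ satisfies
$$u(g)\ge n_j,\qquad|D|\ge n_j,\qquad\{h\in H:D\cap C_h\ne\emptyset\}=N_j,$$
and every $h\in N_j$ is good for $j$.

*Proof.* We define a signature. If $h$ is good for $j$, take $(S_h,t_h)=(\emptyset,0)$. Otherwise let $S_h$ be a set violating (6). Then $e_h:=|C_j\setminus A_{S_h}|\ge1$, and we let $t_h$ be the power of two in $(e_h/2,e_h]$.

Consider the greedy sequence for $j$ and this signature. Suppose $a\le 2^kM$ and $D^1,\dots,D^{a-1}$ all miss $C_j$. Then $C_j\subseteq D(o_j)$ in round $a$, so $o_j$ is eligible. Thus round $a$ produces a piece, and $\min\{u(g^a),|D^a|\}\ge n_j$.

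If some piece of the sequence meets $C_j$, then the first such piece gives (A), by (2).

Otherwise the sequence has $2^kM$ pieces, all with capacity and size at least $n_j$. By the pigeonhole principle, $M$ of them meet exactly the same clusters $C_h$, $h\in H$. Let $N_j$ be the set of these indices $h$.

Suppose some $h\in N_j$ is not good for $j$. Let $Z$ be the union of $8k$ of the $M$ pieces. Each of them meets $C_h$, so (2) gives $Z\in\mathcal Z_{h,j}$.

Each of these pieces $D$ satisfies $|D\setminus A_{S_h}|\ge t_h>e_h/2$. By stability, at least half of $D\setminus A_{S_h}$ lies in $\Omega$. By (3), $\Omega\setminus A_{S_h}\subseteq V_{S_h}$. Since the pieces are disjoint, (5) gives
$$w_{h,j}(S_h)\ge|Z\cap V_{S_h}|\ge8k\cdot\frac{e_h}{4}=2k\,e_h .$$
This contradicts the choice of $S_h$. Hence (B) holds. ∎

Let $J\subseteq L$ be the set of indices for which (A) fails. We fix the following notation.

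- For $h\in H$, put $E_h=A_h$.
- For $i\in L\setminus J$, fix a center $g_i$ as in (A), and put $E_i=B(g_i,3r_i)$.
- For $j\in J$, fix $M$ pieces and a set $N_j$ as in (B). Let $P_j$ be the union of these pieces.

Thus $C_i\subseteq E_i$ for every $i\in[k]\setminus J$.

### 4.3 Selecting the replacement pieces

For each $j\in J$ we will select one of its $M$ pieces, denoted $(g_j,D_j)$. Given such a selection, put
$$D_*=\bigcup_{j\in J}D_j,\qquad T_j=(P_j\cap\Omega)\setminus D_*,\qquad\tau_j=|T_j\cap B(g_j,3r_j)|.$$
The clients of $T_j$ are not used by any selected piece. The next lemma bounds the overlaps of $D_j$ in terms of these spare clients.

**Lemma 5.** There is a selection for which all of the following hold.

- **(a)** $|C_h\setminus D_*|\ge n_h/2$ for all $h\in H$.
- **(b)** $|(Q_{h,j}\cap V_S)\setminus D_*|\ge w_{h,j}(S)/2$ for all $h\in H$, $j\in[k]$ and $S\subseteq H$.
- **(c)** $|D_j\cap E_i|\le4\delta\,|T_j\cap E_i|$ for all $j\in J$ and $i\in[k]\setminus J$.
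- **(d)** $|D_j\cap D_l|\le2\delta\,\tau_j$ for all $j,l\in J$ with $l<j$.

*Proof.* If $J=\emptyset$, then $D_*=\emptyset$ and the lemma follows from (5). So assume $J\ne\emptyset$, which gives $|H|+1\le k$.

Select the pieces independently and uniformly at random. Put
$$X_j=\bigl(P_j\cap\Omega\cap B(g_j,3r_j)\bigr)\setminus D_j .$$
This set depends only on the selection for $j$. For every $l\in J$ we require
$$|D_l\cap X|\le\delta|X|\tag{7}$$
for each of the following sets $X$:

1. $C_h$, for $h\in H$;
2. $Q_{h,j}\cap C_i$, for $h\in H$, $j\in[k]$ and $i\in H\cup\{0\}$;
3. $P_j\cap E_i$, for $j\in J$ and $i\in[k]\setminus J$;
4. $X_j$ and $D_j\cap P_l$, for $j\in J\setminus\{l\}$.

For a given $l$ there are at most $k+k^3+k^2+2k\le5k^3$ such sets, and none depends on the selection for $l$. The $M$ pieces available for $l$ are disjoint, so for a fixed $X$ fewer than $1/\delta$ of them violate (7). The probability that some requirement fails is therefore less than $5k^4/(\delta M)=1$. Fix a selection that meets all the requirements.

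By (7), $D_*$ contains at most a fraction $k\delta\le1/4$ of each set of type 1, 2 or 3. This gives (a). Summing over $i\in(H\cup\{0\})\setminus S$ and using (5) gives (b).

For (c), note that $P_j\cap E_i$ is a disjoint union of test sets. So at least half of it lies in $\Omega$, while at most a quarter of it lies in $D_*$. Hence $|T_j\cap E_i|\ge|P_j\cap E_i|/4$. By (7), $|D_j\cap E_i|\le\delta|P_j\cap E_i|$, and (c) follows.

For (d), note that $X_j$ misses $D_j$, and every other selected piece contains at most a $\delta$ fraction of $X_j$. Hence
$$\tau_j=|X_j\setminus D_*|\ge|X_j|/2 .$$
Let $x=|D_j\cap D_l|$, and assume $x>0$. Since $r_l\le r_j$, (2) gives $D_l\subseteq B(g_j,3r_j)$.

The requirement for the index $j$ and the set $D_l\cap P_j$ gives $x\le\delta|D_l\cap P_j|$. Therefore
$$|D_l\cap(P_j\setminus D_j)|\ge(1/\delta-1)x\ge2x .$$
The set on the left is a disjoint union of test sets, so at least $x$ of its clients lie in $\Omega$. These clients belong to $D_l\cap X_j$. Thus
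$$x\le|D_l\cap X_j|\le\delta|X_j|\le2\delta\tau_j.\qquad\blacksquare$$

Fix a selection as in Lemma 5.

### 4.4 The permutation and the centers

For $j\in J$ define
$$s_j=\max\{n_h:h\in N_j,\ h<j\},$$
with $s_j=0$ if there is no such $h$.

If $\tau_j<2k s_j$, then $s_j>0$. In that case choose an index $h$ attaining the maximum, and call it the *partner* of $j$. If $\tau_j\ge2ks_j$, then $j$ has no partner.

For each $h\in H$ that is the partner of at least one index, let $\pi$ exchange $h$ with the largest such index. Let $\pi$ fix all other indices. The exchanged pairs are disjoint, because $H\cap J=\emptyset$ and each $j$ has at most one partner. So $\pi$ is a permutation, and
$$\pi(h)\ge h\qquad\text{for all }h\in H.\tag{8}$$

Consider the combination in Step 2 that uses this $\pi$, the centers $f_j=g_j$ for $j\in L$, and the sets $Q_h=Q_{h,\pi(h)}$ for $h\in H$. By (3), (4) and (8), the facility $o_h$ satisfies (1). Hence $f_h$ exists, $u(f_h)\ge u(o_h)\ge n_h$, and the tuple is output. Together with Lemma 4, this shows that
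$$u(f_i)\ge n_i\qquad\text{for all }i\in[k].$$

Write $B_i=B(f_i,\,r_i+2r_{\pi(i)})$. These balls have the following properties.

- **(P1)** $E_i\subseteq B_i$ for $i\in[k]\setminus J$, and $D_j\subseteq B_j$ for $j\in J$.
- **(P2)** $Q_{h,\pi(h)}\subseteq B_h$ for $h\in H$.
- **(P3)** If $j\in J$ has no partner, then $B_j=B(g_j,3r_j)$.
- **(P4)** If $j\in J$ has partner $h$, then $\pi(h)\ge j$ and $C_h\subseteq B_j$.

Only the last inclusion needs comment. We have $\pi(j)\in\{h,j\}$ and $h<j$, so $B_j$ has radius at least $r_j+2r_h$. Since $h\in N_j$, the piece $D_j$ meets $C_h$, and (2) applies.

### 4.5 Hall's condition

**Lemma 6.** For every $R\subseteq[k]$,
$$\Bigl|\bigcup_{i\in R}B_i\Bigr|\ge\sum_{i\in R}n_i .$$

*Proof.* Put
$$W=\bigcup_{i\in R}B_i,\qquad S=R\cap H,\qquad E=\bigcup_{i\in R\setminus J}E_i,\qquad G=(W\cap V_S)\setminus D_* .$$
By (P1), $A_S\subseteq E\subseteq W$. We construct pairwise disjoint sets $Y_i\subseteq W\setminus G$, for $i\in R$, such that
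$$|Y_i|\ge n_i-|G|/k.\tag{9}$$
This proves the lemma, because then $|W|\ge|G|+\sum_{i\in R}|Y_i|\ge\sum_{i\in R}n_i$.

**Case 1: $i\in R\setminus J$.** Put $Y_i=C_i$. This set lies in $E$, has size $n_i$, and misses $V_S\supseteq G$.

**Case 2: $j\in R\cap J$, and some $h\in N_j\cap R$ has $\pi(h)\ge j$.** Put $Y_j=C_j\cap A_S$. This set lies in $E$ and misses $\Omega\supseteq G$.

The index $h$ is good for $j$. Using (6), the monotonicity of $w$, Lemma 5(b) and (P2), in that order,
$$2k\,|C_j\setminus A_S|\le w_{h,j}(S)\le w_{h,\pi(h)}(S)\le2\,\bigl|(Q_{h,\pi(h)}\cap V_S)\setminus D_*\bigr|\le2|G|.$$
This gives (9).

**Case 3: $j\in R\cap J$, and every $h\in N_j\cap R$ has $\pi(h)<j$.** Put
$$Y_j=D_j\setminus\Bigl(E\cup\bigcup_{l\in J,\ l<j}D_l\Bigr).$$
This set lies in $W\cap D_*$, so it misses $G$.

We first bound $|T_j\cap W|$. A client of $T_j\cap W$ that lies in $V_S$ belongs to $G$. Any other client of $T_j\cap W$ lies in $P_j\cap C_h$ for some $h\in S$. Such an $h$ belongs to $N_j\cap R$, so $h\le\pi(h)<j$ by (8), and hence $n_h\le s_j$. Therefore
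$$|T_j\cap W|\le|G|+ks_j.\tag{10}$$

Next we claim that
$$s_j\le2|G|\qquad\text{and}\qquad\tau_j\le4k|G|.\tag{11}$$

- Suppose $j$ has a partner $h$. By (P4), $\pi(h)\ge j$, so the assumption of Case 3 gives $h\notin R$. Hence $C_h\subseteq V_S$. Also $C_h\subseteq B_j\subseteq W$ by (P4). Lemma 5(a) now gives $|G|\ge n_h/2=s_j/2$. Moreover $\tau_j<2ks_j\le4k|G|$.
- Suppose $j$ has no partner. By (P3) and (10),
$$2ks_j\le\tau_j\le|T_j\cap W|\le|G|+ks_j .$$
Hence $ks_j\le|G|$ and $\tau_j\le2|G|$.

This proves (11). By (10) and (11), $|T_j\cap W|\le3k|G|$. Parts (c) and (d) of Lemma 5 now give
$$|D_j\cap E_i|\le4\delta\,|T_j\cap W|\le12\delta k|G|\qquad(i\in R\setminus J),$$
$$|D_j\cap D_l|\le2\delta\,\tau_j\le8\delta k|G|\qquad(l\in J,\ l<j).$$
At most $k$ such sets in total are removed from $D_j$ to form $Y_j$. Since $|D_j|\ge n_j$,
$$|Y_j|\ge n_j-12\delta k^2|G|=n_j-|G|/k .$$

**Disjointness.** The sets of Cases 1 and 2 lie in distinct clusters $C_i$, and all of them lie in $E$. The sets of Case 3 miss $E$, and they are pairwise disjoint by construction. ∎

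Form a bipartite graph with $n_i$ copies of each index $i\in[k]$, joining each copy to all clients of $B_i$. By Lemma 6 and Hall's theorem, some matching saturates all the copies. It gives pairwise disjoint sets $K_i\subseteq B_i$ with $|K_i|=n_i$. This completes the proofs of Proposition 2 and Theorem 1. ∎

## 5. The ratio 3 is optimal

The threshold $3$ is due to [4]. We include a short proof for non-uniform capacities in the setting of [1], where every point is both a client and a possible center.

**Proposition 7.** Unless FPT = W[1], for no fixed $0<\varepsilon<2$ does Capacitated Sum of Radii, with $\mathcal C=\mathcal F$ and $z=0$, have a $(3-\varepsilon)$-approximation running in time $f(k)n^{O(1)}$ with $f$ computable.

*Proof.* We use Lin's theorem [8], stated for complement graphs. Let $\alpha$ denote the independence number. For every constant $c\ge1$, unless FPT = W[1], no FPT algorithm with parameter $q$ distinguishes graphs $\Gamma$ with $\alpha(\Gamma)\ge q$ from those with $\alpha(\Gamma)<q/c$.

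Let $\Gamma$ have $\nu$ vertices. We may assume $c\le q\le\nu$, since the other cases can be solved in polynomial time. Put $b=\nu+2$ and $U=b\nu$. The point set $P=\mathcal C=\mathcal F$ consists of the vertices of $\Gamma$, one *hub*, and the following *items*:

- for each edge, $b$ items incident with its two endpoints;
- for each vertex, enough items incident with it alone to bring its number of incident items to exactly $U$;
- $(q+1)U$ items incident with no vertex.

A vertex and an item are at distance $1$ if they are incident, and at distance $3$ otherwise. All other pairs of distinct points are at distance $2$. This is a metric, because a path of two steps of length $1$ joins two vertices or two items.

Items have capacity $1$, vertices have capacity $U$, and the hub has capacity $|P|-qU>U$. Let $k=q+1$. Counting total capacity shows that every solution opens the hub and exactly $q$ vertices, and fills each of them to capacity.

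If $\alpha(\Gamma)\ge q$, open $q$ independent vertices with radius $1$ and the hub with radius $2$. This costs $q+2$.

Now suppose $\alpha(\Gamma)<q/c$. Two balls of radius less than $3$ centered at adjacent vertices together cover at most $(2U-b)+\nu+1<2U$ points, so they cannot both be full. The open vertices with radius less than $3$ thus form an independent set. Hence every solution costs more than $3q(1-1/c)$.

The ratio between the two cases is at least $3(1-1/c)/(1+2/c)$, which exceeds $3-\varepsilon$ for large $c$. ∎

## References

[1] S. Bandyapadhyay, W. Lochet, S. Saurabh. *FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii.* SoCG 2023. arXiv:2303.07923.

[2] R. Jaiswal, A. Kumar, J. Yadav. *FPT approximation for capacitated sum of radii.* ITCS 2024. arXiv:2401.06714.

[3] A. Filtser, A. Gadekar. *FPT approximations for capacitated sum of radii and diameters.* SoCG 2026. arXiv:2409.04984.

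[4] *Capacitated sum of radii: improved FPT approximations and hardness bounds.* Preprint, December 2026. arXiv:2612.07177.

[5] H. Dai, S. Li, S. Peng. *On tight FPT time approximation algorithms for k-clustering problems.* ICALP 2026. arXiv:2512.04614.

[6] V. Cohen-Addad, J. Li. *On the fixed-parameter tractability of capacitated clustering.* ICALP 2019.

[7] M. Naor, L. J. Schulman, A. Srinivasan. *Splitters and near-optimal derandomization.* FOCS 1995.

[8] B. Lin. *Constant approximating k-Clique is W[1]-hard.* STOC 2021. arXiv:2102.04769.
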